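\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\zo}{\mathbb Z^2_0}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of well-posedness for the 2D Navier-Stokes equation with cylindrical fractional Brownian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferrario and Olivera showed that the Navier-Stokes equation on the 2D torus, driven by a cylindrical fractional Brownian motion of Hurst parameter $H$, has a unique local solution for $\frac7{16}<H<\frac12$ and a unique global solution for $\frac12<H<1$. We give a short proof of both results, in the same spaces. One bilinear estimate yields local existence, and uniqueness in both ranges. One $L^2$ inequality, which compares a solution first with zero and then with its own translates, yields all the global bounds. The local argument covers $\frac38<H\le\frac12$.
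\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60H15, 35R60, 60G22, 76D05.

\section{Introduction}
On the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$ and on a time interval $[0,T]$, consider the system
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t v=\Delta v-(v\cdot\nabla)v-\nabla \mathsf p+\partial_t w^H\\
&\operatorname{div}v=0\\
&v|_{t=0}=v_0
\end{aligned}
\right.
\end{equation}
for the velocity $v$ and the pressure $\mathsf p$ of a fluid of unit viscosity. The noise $w^H$ is a cylindrical fractional Brownian motion.

For $H=\frac12$ the force is space-time white noise. This case is treated in \cite{AC,DPD,AF} by means of the Gaussian invariant measure, and in \cite{HR} without it. Fractional noise on bounded domains is studied in \cite{FSV,FO2}. For \eqref{system}, Ferrario and Olivera \cite[Theorems 5.7, 5.9, 5.10]{FO} proved local existence and uniqueness in Besov spaces of negative order when $\frac7{16}<H<\frac12$, and global existence and uniqueness in the Sobolev spaces of order $\sigma\in(0,2H-1)$ when $\frac12<H<1$.

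Theorems \ref{th-local} and \ref{th-global} below contain these results in full. As in \cite{DPD,FO}, we write $v=z+u$, where $z$ solves the linear equation. The proof is simplified at three points.
\begin{itemize}
\item The Duhamel term is bounded in time in the stronger of the two spatial norms of the problem. After subtracting the free evolution, the fixed point therefore needs one norm and one bilinear estimate. The same estimate gives uniqueness for $H>\frac12$ and convergence of the Galerkin scheme. Maximal regularity, the bootstrap used for uniqueness in \cite{FO}, and compactness are not needed.
\item For $H>\frac12$, no energy estimate is made in a fractional Sobolev space. The equation commutes with translations, so the $L^2$ estimate for the difference of two solutions already contains the fractional bound. No Gaussian analysis of the quadratic term is needed in this range.
\item The law of $z$ is translation invariant. All moments of $z$ and of its quadratic term, in $L^p$-based norms, thus follow from second moments, and the only double series is dominated by a product of two simple series. This replaces both appendices of \cite{FO} and the results on time continuity quoted there.
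\end{itemize}

The individual devices are known, and the contribution lies in combining them. The extra smoothness of the Duhamel term is familiar from the deterministic theory, see \cite{CP}. Uniqueness through the mild formulation is classical, and is used for fractional noise in \cite{FO2}. Energy estimates which require only $z\in L^4$ appear in \cite{Fl,BL,FSV,FO2}, and the estimate for a difference is the one behind the usual 2D uniqueness theorem \cite{Te}. Obtaining regularity from translates is Nirenberg's method \cite{Ni}. The reduction to second moments is standard for singular stochastic equations, see \cite{MWX}. Besides elementary analysis, we use only Wick's formula, Kolmogorov's continuity criterion and the classical inequalities stated in Section \ref{sec-setting}.

Section \ref{sec-setting} also fixes the notion of solution. Sections \ref{sec-stokes} and \ref{sec-B} contain the probabilistic estimates, and Section \ref{sec-NS} the pathwise arguments and the two theorems.

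\section{Mathematical setting}\label{sec-setting}
Constants $C$ are deterministic and depend only on $T$ and on the exponents. For a Banach space $X$ and $0<t\le T$, we write $C_tX=C([0,t];X)$ and $L^m_tX=L^m(0,t;X)$.

\subsection{The spaces}
For $k\in\zo=\mathbb Z^2\setminus\{0\}$ let $e_k(\xi)=\frac i{2\pi}\frac{k^\perp}{|k|}e^{ik\cdot\xi}$, so that $e_{-k}=\overline{e_k}$. The real, divergence free distributions of zero mean are the series $f=\sum_k f_ke_k$ with $f_{-k}=\overline{f_k}$. We denote by $\Pi_N$ the projection on the modes $|k|\le N$. For $r\in\mathbb R$ and $2\le m<\infty$, the Sobolev space $\cH^r_m$ of such fields has norm
\[
\|f\|_{\cH^r_m}=\|(-\Delta)^{r/2}f\|_{L^m},
\]
and $\cH^r=\cH^r_2$. The corresponding Besov spaces are $\cB^r_{pq}$, always with $2\le p<\infty$ and $1\le q<\infty$. Trigonometric polynomials are dense in all these spaces, and $\cB^r_{22}=\cH^r$.

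We use the following classical facts \cite{BCD,ST,Te}, where $\delta_yf=f(\cdot+y)-f$:
\begin{gather}
\cH^r_m\subset\cB^\rho_{pq},\qquad \cB^r_{pq}\subset\cB^\rho_{pq}\qquad(r>\rho,\ m\ge p),\label{emb}\\
\|f\|_{L^4}^2\le C\|f\|_{\cH^0}\|f\|_{\cH^1},\label{lady}\\
\|\delta_yf\|_{L^4}\le C\min(1,|y|^r)\|f\|_{\cH^r_4}\qquad(0<r<1).\label{transl}
\end{gather}
For $0<\sigma<1$, rotation and scaling give $\int_{\mathbb R^2}|e^{ik\cdot y}-1|^2|y|^{-2-2\sigma}dy=c_\sigma|k|^{2\sigma}$ with $0<c_\sigma<\infty$. Hence, by Parseval's identity,
\begin{equation}\label{parseval}
\int_{\mathbb R^2}\|\delta_yf\|^2_{\cH^r}\,\frac{dy}{|y|^{2+2\sigma}}=c_\sigma\|f\|^2_{\cH^{r+\sigma}}.
\end{equation}
Finally, in the scalar Besov spaces, multiplication of smooth functions extends to a bounded bilinear map
\begin{equation}\label{product}
B^\alpha_{pq}\times B^\sigma_{pq}\to B^{\alpha+\sigma-2/p}_{pq}
\qquad\text{if }\ \alpha,\sigma<\tfrac2p,\quad \alpha+\sigma>0.
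\end{equation}
This is the product rule of \cite[Corollary 1.3.1]{Ch}, which also serves in \cite{FO} to define the nonlinearity. It follows from the paraproduct and remainder estimates in \cite[Section 2.8]{BCD}.

\subsection{The abstract equation}
Let $P$ be the Leray projection, $A=\Delta$ and $B(f,g)=P\sum_j\partial_j(f^{(j)}g)$. The semigroup $e^{tA}$ is strongly continuous on each $\cB^r_{pq}$, and
\begin{equation}\label{heat}
\|e^{tA}f\|_{\cB^r_{pq}}\le Ct^{-\frac{r-\rho}2}\|f\|_{\cB^\rho_{pq}}\qquad(r\ge\rho,\ 0<t\le T).
\end{equation}
For $\alpha,\sigma$ as in \eqref{product} we have
\begin{equation}\label{Bbesov}
\|B(f,g)\|_{\cB^{\alpha+\sigma-2/p-1}_{pq}}+\|B(g,f)\|_{\cB^{\alpha+\sigma-2/p-1}_{pq}}\le C\|f\|_{\cB^\alpha_{pq}}\|g\|_{\cB^\sigma_{pq}}.
\end{equation}
For $f,g\in\cH^0_4$ and smooth $\varphi\in\cH^0$, integration by parts gives
\begin{equation}\label{BL4}
|\langle B(f,g),\varphi\rangle|\le\|f\|_{L^4}\|g\|_{L^4}\|\varphi\|_{\cH^1},\qquad\langle B(f,\varphi),\varphi\rangle=0.
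\end{equation}

The noise is $w^H=\sum_kb_ke_k$ with $b_{-k}=\overline{b_k}$. When $k$ runs over one representative of each pair $\pm k$, the processes $\Re b_k$, $\Im b_k$ are independent standard fractional Brownian motions on $\mathbb R$. In particular $\E|b_k(t)-b_k(s)|^2=2|t-s|^{2H}$. They are adapted to a complete filtration $\{\mathbb F_t\}$. The datum $v_0$ may be deterministic or $\mathbb F_0$-measurable.

System \eqref{system} becomes
\begin{equation}\label{NS}
v(t)=v_0+\int_0^t\big[Av(s)-B(v(s),v(s))\big]\,ds+w^H(t).
\end{equation}
For $v\in C_T\cH^\sigma$ with $0<\sigma<1$, this is an identity in $\cH^{\sigma-2}$ by \eqref{Bbesov}, and it can be checked on each Fourier mode. Let $z$ be the stationary solution of $dz=Az\,dt+dw^H$, constructed in the next section, and put
\[
u_0=v_0-z(0),\qquad Jf(t)=\int_0^te^{(t-s)A}f(s)\,ds.
\]
By variation of constants on each mode, \eqref{NS} is equivalent to the following equation for $u=v-z$:
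\begin{equation}\label{mild}
u(t)=e^{tA}u_0-JG(u)(t),\qquad G(u)=B(z,z)+B(z,u)+B(u,z+u).
\end{equation}
For $H\le\frac12$ the field $z$ is only a distribution. Then, as in \cite{DPD,FO}, a mild solution of \eqref{NS} is by definition a process $v=z+u$ such that $u$ solves \eqref{mild} in a class where \eqref{Bbesov} defines the products containing $u$. The remaining term $B(z,z)$ is constructed in Section \ref{sec-B}.

\section{The Stokes equation}\label{sec-stokes}
The process $z=\sum_kz_ke_k$ has coefficients
\begin{equation}\label{zk}
z_k(t)=\int_{-\infty}^te^{-|k|^2(t-s)}db_k(s)=\int_0^\infty e^{-\theta}\big[b_k(t)-b_k(t-\theta|k|^{-2})\big]\,d\theta.
\end{equation}
The last expression, obtained by integrating by parts, can be taken as the definition. Each $z_k$ is a continuous, adapted, stationary, centered Gaussian process, and $(z_k-b_k)'=-|k|^2z_k$. Minkowski's inequality in \eqref{zk} gives
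\begin{equation}\label{var}
\E|z_k(t)|^2\le C|k|^{-4H},\qquad \E|z_k(t)-z_k(s)|^2\le C|t-s|^{2H}.
\end{equation}
Translation by $y$ multiplies $z_k$ by $e^{ik\cdot y}$. Different pairs of modes $\pm k$ are independent, and $\Re z_k,\Im z_k$ are independent copies of one centered Gaussian process. Hence the law of the process $z$ is translation invariant.

The next lemma exploits this invariance. It is a case of the well known equivalence of moments in a Wiener chaos, and we include the elementary proof.

\begin{lemma}\label{lem-mom}
Let $F=\Pi_NF$ be a random field which is a linear or a quadratic form in finitely many real, centered, jointly Gaussian variables. If the law of $F$ is translation invariant, then for $r\in\mathbb R$ and $2\le m<\infty$
\[
\E\|F\|^m_{\cH^r_m}\le C\big(\E\|F\|^2_{\cH^r}\big)^{m/2},
\]
where $C$ depends only on $m$.
\end{lemma}
\begin{proof}
Replacing $F$ by $(-\Delta)^{r/2}F$, we may take $r=0$. The law of $F(\xi)$ does not depend on $\xi$. Thus $\E\|F\|_{L^m}^m=4\pi^2\E|F(0)|^m$, and $\E F(0)=0$ because $F$ has zero spatial mean. It remains to show $\E|Q|^m\le C(\E Q^2)^{m/2}$ for each component $Q$ of $F(0)$.

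In the linear case $Q$ is Gaussian and this is clear. In the quadratic case, diagonalization and $\E Q=0$ give $Q=\sum_j\lambda_j(g_j^2-1)$ with independent standard Gaussians $g_j$. Normalize $\E Q^2=2\sum_j\lambda_j^2$ to be $\frac18$. For $|\lambda|\le\frac14$ we have $\E e^{\lambda(g_j^2-1)}=e^{-\lambda}(1-2\lambda)^{-1/2}\le e^{2\lambda^2}$. Hence $\E e^{\pm Q}\le e^{1/8}$, which bounds every moment of $Q$.
\end{proof}

\begin{proposition}\label{prop-z}
Let $0<H<1$, $r<2H-1$ and $2\le m<\infty$. Then $z\in C_T\cH^r_m$ almost surely.
\end{proposition}
\begin{proof}
Choose $\varepsilon\in(0,H)$ with $r+2\varepsilon<2H-1$. We may assume $m>1/\varepsilon$. A weighted geometric mean of the two bounds \eqref{var} gives
\[
\E|z_k(t)-z_k(s)|^2\le C|t-s|^{2\varepsilon}|k|^{4\varepsilon-4H},
\]
and $\sum_k|k|^{2r+4\varepsilon-4H}<\infty$. Lemma \ref{lem-mom}, applied to $(\Pi_N-\Pi_M)z(t)$, shows that $\Pi_Nz(t)$ converges in $L^m(\Omega;\cH^r_m)$. Applied to $\Pi_N(z(t)-z(s))$, it then gives
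\[
\E\|z(t)-z(s)\|^m_{\cH^r_m}\le C|t-s|^{\varepsilon m}.
\]
Kolmogorov's criterion provides a continuous version. Its coefficients are indistinguishable from the continuous processes $z_k$.
\end{proof}

\section{The bilinear term}\label{sec-B}
This section is needed only for the local result.

\begin{proposition}\label{prop-B}
Let $\frac14<H\le\frac12$, $\rho<4H-3$ and $2\le m<\infty$. Then $B(\Pi_Nz,\Pi_Nz)$ converges in $L^m(\Omega\times(0,T);\cH^\rho_m)$. Its limit is denoted by $B(z,z)$.
\end{proposition}
\begin{proof}
Fix a time, and for $N>M$ let $F=B(\Pi_Nz,\Pi_Nz)-B(\Pi_Mz,\Pi_Mz)$. By Lemma \ref{lem-mom}, it suffices to show that $\E\|F\|^2_{\cH^\rho}\to0$ as $M\to\infty$, uniformly in $N$ and in time.

The field $B(e_h,e_l)$ vanishes if $h+l=0$. Otherwise it equals $\gamma_{h,l}e_{h+l}$ with $|\gamma_{h,l}|\le|h+l|$. Since $\E z_h\overline{z_{h'}}=0$ for $h\ne h'$, Wick's formula gives, when $h+l\neq0$,
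\[
\E\big[z_hz_l\overline{z_{h'}z_{l'}}\big]=\big(\mathbf 1_{(h',l')=(h,l)}+\mathbf 1_{(h',l')=(l,h)}\big)\,\E|z_h|^2\,\E|z_l|^2.
\]
By \eqref{var} and the symmetry in $h$ and $l$,
\[
\E\|F\|^2_{\cH^\rho}\le C\sum_{\substack{|h|\le|l|,\ h+l\ne0\\|l|>M}}\frac{|h+l|^{2\rho+2}}{|h|^{4H}|l|^{4H}}.
\]
So we only have to check that this series converges for $M=0$. Put $k=h+l$ and take $0<\varepsilon<\min\{8H-2,\,2(4H-3-\rho)\}$. Since $|l|\ge|h|$ and $|l|\ge|k|/2$,
\[
|l|^{-4H}=|l|^{-(2-4H+\varepsilon)}\,|l|^{-(8H-2-\varepsilon)}\le C|h|^{-(2-4H+\varepsilon)}\,|k|^{-(8H-2-\varepsilon)}.
\]
The series is therefore at most $C\sum_h|h|^{-2-\varepsilon}\sum_k|k|^{2\rho+4-8H+\varepsilon}$, and both exponents are less than $-2$.
\end{proof}

The Fourier coefficients of the limit are the series $\sum_{h+l=k}\gamma_{h,l}z_hz_l$, which converge in $L^2(\Omega)$. Thus $B(z,z)$ is the same object as in \cite{FO}.

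\section{The nonlinear auxiliary equation}\label{sec-NS}
From now on we argue pathwise, and we abbreviate $\cB^r=\cB^r_{pq}$. The first two lemmas serve for both ranges of $H$. Their constants do not depend on $t\in(0,T]$.

\begin{lemma}\label{lem-J}
If $r\ge\rho$, $1<m<\infty$ and $r-\rho+\frac2m<2$, then $J$ is bounded from $L^m_t\cB^\rho$ to $C_t\cB^r$.
\end{lemma}
\begin{proof}
The function $s^{-(r-\rho)/2}$ lies in $L^{m/(m-1)}(0,T)$, so the bound follows from \eqref{heat} and H\"older's inequality. Continuity of $Jf$ is clear for trigonometric polynomials $f$ with coefficients continuous in time, and these are dense.
\end{proof}

Suppose that $1\le\beta<\infty$ and
\begin{equation}\label{basic}
\sigma\le\alpha<\frac2p,\qquad\alpha+\sigma>0,\qquad\frac2p+\frac2\beta<1+\sigma.
\end{equation}
Then Lemma \ref{lem-J} applies with $r=\alpha$, $\rho=\alpha+\sigma-\frac2p-1$ and $m=\beta$. Together with \eqref{Bbesov}, it gives
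\begin{equation}\label{bilinear}
\|JB(f,g)\|_{C_t\cB^\alpha}+\|JB(g,f)\|_{C_t\cB^\alpha}\le C\|f\|_{L^\beta_t\cB^\alpha}\|g\|_{L^\infty_t\cB^\sigma}.
\end{equation}
Set $\mathcal E_t=L^\beta_t\cB^\alpha\cap L^\infty_t\cB^\sigma$.

\begin{lemma}\label{lem-G}
Assume \eqref{basic}, $z\in C_T\cB^\sigma$ and $JB(z,z)\in C_T\cB^\alpha$. Then $JG$ maps $\mathcal E_t$ into $C_t\cB^\alpha$, and
\begin{multline}\label{lip}
\|JG(u)-JG(\tilde u)\|_{C_t\cB^\alpha}\\
\le C\big(\|z+u\|_{L^\infty_t\cB^\sigma}+\|z+\tilde u\|_{L^\infty_t\cB^\sigma}\big)\|u-\tilde u\|_{L^\beta_t\cB^\alpha}.
\end{multline}
For $u_0\in\cB^\sigma$, equation \eqref{mild} has at most one solution in $\mathcal E_t$, and any such solution belongs to $C_t\cB^\sigma$.
\end{lemma}
\begin{proof}
The first two assertions follow from \eqref{bilinear}, because $G(0)=B(z,z)$ and
\[
G(u)-G(\tilde u)=B(z+u,u-\tilde u)+B(u-\tilde u,z+\tilde u).
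\]
In particular the right hand side of \eqref{mild} lies in $C_t\cB^\sigma$. By \eqref{lip}, the difference $D$ of two solutions satisfies $\|D(s)\|^\beta_{\cB^\alpha}\le K\int_0^s\|D\|^\beta_{\cB^\alpha}$ for all $s\le t$ and some finite $K$. Gronwall's lemma gives $D=0$.
\end{proof}

\subsection{$\frac38<H\le\frac12$}

\begin{theorem}[Local existence and uniqueness]\label{th-local}
Let $\frac38<H\le\frac12$, $2\le p<\infty$, $1\le q,\beta<\infty$ and
\begin{equation}\label{cond}
\sigma<2H-1,\qquad-\sigma<\alpha<\min\Big\{\frac2p,\ \sigma+\frac2\beta\Big\},\qquad\frac2p+\frac2\beta<1+\sigma.
\end{equation}
For every $v_0\in\cB^\sigma_{pq}$ there is a stopping time $\tau\in(0,T]$ such that, almost surely, \eqref{mild} has exactly one solution
\[
u\in C([0,\tau];\cB^\sigma_{pq})\cap L^\beta(0,\tau;\cB^\alpha_{pq}).
\]
Thus $v=z+u\in C([0,\tau];\cB^\sigma_{pq})$ is the unique mild solution of \eqref{NS} with $v-z$ in this class. The process $v(\cdot\wedge\tau)$ is adapted.
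\end{theorem}
\begin{proof}
We first check the hypotheses of Lemma \ref{lem-G}. Condition \eqref{basic} holds because $\sigma<0<\alpha$. Proposition \ref{prop-z} and \eqref{emb} give $z\in C_T\cB^\sigma$. By \eqref{cond} we have $2\alpha<\frac2p+\sigma+\frac2\beta<1+2\sigma<4H-1$, and so $\alpha<4H-1$. We can therefore choose $\rho<4H-3$ and $m\ge p$ with $\alpha-\rho+\frac2m<2$. Proposition \ref{prop-B}, \eqref{emb} and Lemma \ref{lem-J} show that $JB(z,z)\in C_T\cB^\alpha$. This process is adapted, being the limit in probability of $JB(\Pi_Nz,\Pi_Nz)$.

The free evolution $a(t)=e^{tA}u_0$ lies in $\mathcal E_T$, by \eqref{heat} and $\alpha-\sigma<\frac2\beta$. We look for $u=a+x$, where $x\in C_t\cB^\alpha$ is a fixed point of
\[
\Phi(x)=-JG(a+x).
\]
By \eqref{lip}, the Lipschitz constant of $\Phi$ on the closed unit ball of $C_t\cB^\alpha$ is at most
\[
L(t)=C\,t^{1/\beta}\big(1+\|z+a\|_{C_t\cB^\sigma}\big).
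\]
The process $R(t)=L(t)+\|\Phi(0)\|_{C_t\cB^\alpha}$ is continuous and adapted, and $R(0)=0$. Hence
\[
\tau=T\wedge\inf\{t:R(t)\ge\tfrac12\}
\]
is a positive stopping time with $R(\tau)\le\frac12$. So $\Phi$ maps the unit ball of $C_\tau\cB^\alpha$ into itself and is a contraction there. Its fixed point gives a solution $u\in\mathcal E_\tau$, and Lemma \ref{lem-G} gives continuity and uniqueness. The iterates $\Phi^n(0)$ are continuous adapted processes on $[0,T]$, so $v(\cdot\wedge\tau)$ is adapted.
\end{proof}

\begin{remark}
The local result of \cite{FO} assumes $\frac7{16}<H<\frac12$, $p\ge1$, $\beta\ge q\ge2$, the second and third conditions in \eqref{cond}, and
\[
\sigma<4H-2,\qquad\tfrac2p+\tfrac2q<\alpha+1,\qquad\sigma<\tfrac2p,\qquad\alpha\le\sigma+1.
\]
Then $\sigma<2H-1<0$, and $\frac2p,\frac2\beta\in(0,1)$. Hence $2<p<\infty$ and $q\le\beta<\infty$, so every such choice of parameters is covered by Theorem \ref{th-local}.

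Conditions \eqref{cond} can be met for each $H\in(\frac38,\frac12]$. Take $-\frac14<\sigma<2H-1$, $0<\varepsilon<\sigma+\frac14$ and
\[
\alpha=-\sigma+\varepsilon,\qquad\tfrac2p=-\sigma+2\varepsilon,\qquad\tfrac2\beta=-2\sigma+2\varepsilon.
\]
We do not claim that the threshold $\frac38$ is optimal.
\end{remark}

\subsection{$\frac12<H<1$}
Now $z\in C_T\cH^0_4$ by Proposition \ref{prop-z}. For any $f\in C_T\cH^0_4$, consider the Galerkin system
\begin{equation}\label{galerkin}
u'=Au-\Pi_NB(u+f,u+f),\qquad u(t)\in\Pi_N\cH^0.
\end{equation}
This is an ordinary differential equation whose right hand side is continuous in $t$ and polynomial in $u$. The following is the only energy estimate we need.

\begin{lemma}\label{lem-compare}
Let $(u,f)$ and $(\tilde u,\tilde f)$ satisfy \eqref{galerkin} on $[0,t]$. Put $U=u-\tilde u$, $\zeta=f-\tilde f$ and $g=\|\tilde u\|_{L^4}+\|f\|_{L^4}+\|\tilde f\|_{L^4}$. Then, with $C$ independent of $N$,
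\[
\|U(t)\|^2_{\cH^0}+\int_0^t\|U\|^2_{\cH^1}ds\le\big(\|U(0)\|^2_{\cH^0}+\|\zeta\|^2_{C_TL^4}\big)\exp\Big(C\int_0^t(1+g^4)\,ds\Big).
\]
\end{lemma}
\begin{proof}
Before projection, the difference of the two nonlinear terms is
\[
B(u+f,U)+B(U+\zeta,\tilde u+f)+B(\tilde u+\tilde f,\zeta).
\]
Pair the equation for $U$ with $U$. By \eqref{BL4} the first term disappears. Using then \eqref{lady} and Young's inequality, we get
\[
\begin{split}
\frac12\frac d{dt}\|U\|^2_{\cH^0}+\|U\|^2_{\cH^1}
&\le g\big(\|U\|_{L^4}+2\|\zeta\|_{L^4}\big)\|U\|_{\cH^1}\\
&\le\frac12\|U\|^2_{\cH^1}+C(1+g^4)\big(\|U\|^2_{\cH^0}+\|\zeta\|^2_{C_TL^4}\big).
\end{split}
\]
Apply Gronwall's lemma to $\|U(t)\|^2_{\cH^0}+\int_0^t\|U\|^2_{\cH^1}ds+\|\zeta\|^2_{C_TL^4}$.
\end{proof}

\begin{theorem}[Global existence and uniqueness]\label{th-global}
Let $\frac12<H<1$, $0<\sigma<2H-1$, $T>0$ and $v_0\in\cH^\sigma$. Almost surely, \eqref{NS} has exactly one solution $v\in C([0,T];\cH^\sigma)$. This solution is adapted, and
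\[
u=v-z\in C([0,T];\cH^\sigma)\cap L^2(0,T;\cH^{1+\sigma}).
\]
\end{theorem}
\begin{proof}
Fix $r\in(\sigma,2H-1)$ and a path $z\in C_T\cH^r_4\subset C_T\cH^\sigma$. Let $u_N$ solve \eqref{galerkin} with $f=z$ and $u_N(0)=\Pi_Nu_0$. Below, $K$ denotes finite constants which may depend on the path and on $v_0$, but not on $N,M,t,y$.

\emph{Comparison with zero.} Apply Lemma \ref{lem-compare} with $(u,f)=(u_N,z)$ and $(\tilde u,\tilde f)=(0,0)$. Here $g=\|z\|_{L^4}$ is bounded. Hence $u_N$ exists on all of $[0,T]$ and is bounded in $L^\infty_T\cH^0\cap L^2_T\cH^1$, uniformly in $N$. By \eqref{lady},
\[
\int_0^T\|u_N\|^4_{L^4}\,dt\le K.
\]

\emph{Comparison with translates.} The operators $A$, $B$ and $\Pi_N$ commute with translations. So we may apply Lemma \ref{lem-compare} with $(\tilde u,\tilde f)=(u_N,z)$ and with $(u,f)$ the translate of this pair by $y\in\mathbb R^2$. Now $g=\|u_N\|_{L^4}+2\|z\|_{L^4}$, and the first step gives $\int_0^Tg^4dt\le K$. With \eqref{transl} we obtain
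\[
\|\delta_yu_N(t)\|^2_{\cH^0}+\int_0^t\|\delta_yu_N\|^2_{\cH^1}ds\le K\big(\|\delta_yu_0\|^2_{\cH^0}+\min(1,|y|^{2r})\big).
\]
Integrate against $|y|^{-2-2\sigma}dy$. Since $0<\sigma<r$, identity \eqref{parseval} yields
\begin{equation}\label{apriori}
\|u_N(t)\|^2_{\cH^\sigma}+\int_0^t\|u_N\|^2_{\cH^{1+\sigma}}ds\le K,\qquad0\le t\le T.
\end{equation}

\emph{Passage to the limit.} Take $p=q=2$ and $\beta>4/\sigma$. Condition \eqref{basic} holds when both regularity indices equal $\sigma$, and also when both equal $\sigma/2$. In either case \eqref{bilinear} gives the required regularity of $JB(z,z)$. Hence Lemma \ref{lem-G} is available in $\cH^\sigma$ and in $\cH^{\sigma/2}$.

We have $u_N(t)=\Pi_N\big[e^{tA}u_0-JG(u_N)(t)\big]$. For $N>M$ it follows that
\[
u_N-u_M=(I-\Pi_M)u_N-\Pi_M\big[JG(u_N)-JG(u_M)\big].
\]
By \eqref{apriori} and \eqref{lip},
\[
\|u_N(t)-u_M(t)\|_{\cH^{\sigma/2}}\le KM^{-\sigma/2}+K\|u_N-u_M\|_{L^\beta_t\cH^{\sigma/2}}.
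\]
Raising to the power $\beta$ and using Gronwall's lemma, we see that $u_N$ converges in $C_T\cH^{\sigma/2}$. The limit $u$ is adapted, since each $u_N$ is, and it solves \eqref{mild} by \eqref{lip}. Fatou's lemma in \eqref{apriori} gives $u\in L^\infty_T\cH^\sigma\cap L^2_T\cH^{1+\sigma}$. Finally, Lemma \ref{lem-G} in $\cH^\sigma$ shows that $u\in C_T\cH^\sigma$ and that \eqref{mild} has no other solution in this space. Since $z\in C_T\cH^\sigma$, the same holds for $v=z+u$ and equation \eqref{NS}.
\end{proof}

\end{document}
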